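\documentclass[11pt]{article}
\usepackage{amsmath}
\usepackage{amssymb}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rem}[theo]{Remark}
\numberwithin{equation}{section}
\newcommand{\fw}{*_{\rm w}}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\Q}{\mathcal Q}
\newcommand{\W}{\mathcal W}
\newcommand{\GG}{\mathcal G}
\newcommand{\HH}{\mathcal H}
\newcommand{\KK}{\mathcal K}
\newcommand{\CC}{\mathbb C}
\newcommand{\Rep}{{\rm Rep}}
\newcommand{\pf}{\noindent\textbf{Proof}. }

\title{\textbf{Free Wreath Product Decompositions of Quantum Automorphism Groups of Graphs}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\hrule

\begin{abstract}
If the quantum automorphism group of a finite graph is abstractly isomorphic to a free wreath product, we show that the two factors come from a decomposition of the graph. In particular, for $n\geq 4$, Bichon's formula for $n$ disjoint copies of a connected graph characterizes these graphs, up to fixed vertices. For Banica's quantum automorphism group of an arbitrary finite graph, we prove that a factorization into indecomposable factors exists up to monoidal equivalence, that it can be read from the modules of the graph, and that its factors are unique.
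\end{abstract}

\noindent
{\small Keywords: Free wreath product, Quantum automorphism group, Modular decomposition, Monoidal equivalence.}

\bigskip

\hrule

\section{Introduction}

The automorphism group of $n$ disjoint copies of a connected graph $\HH$ is the wreath product of ${\rm Aut}(\HH)$ by $S_n$. This does not characterize disjoint unions: the $n$-cube is connected and has the same automorphism group as $n$ disjoint edges. We show that quantum symmetry is more rigid.

Let $\A_t(n)$ be the Hopf $*$-algebra of Wang's quantum permutation group \cite{Wa}, and let $\A_{aut}(\GG)$ be that of the quantum automorphism group of a finite graph \cite{Bi1}. J. Bichon introduced the free wreath product and proved \cite[Theorem 4.2]{Bi2} that for $\HH$ connected
\begin{equation}\label{bichon}
\A_{aut}(\HH^{\amalg n})\cong \A_{aut}(\HH)\fw \A_t(n).
\end{equation}
The formula has since been extended, mostly for Banica's variant $\A^+(\GG)$ of the definition \cite{Ba2}, to lexicographic products \cite{BB,Ch,Sab}, to arbitrary disjoint unions \cite{Sab} and to the decomposition into biconnected components \cite{Inh}. The quantum Sabidussi theorem of \cite{Sab} says exactly when the natural formula holds for a given lexicographic product. All these results start from a decomposition of the graph. Here we start from an arbitrary finite graph, and determine when its quantum automorphism group is a free wreath product and what the factors can be.

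Our main result (Theorem \ref{main}) holds for both definitions. Suppose that the quantum automorphism group of $\GG$ is isomorphic to $\A\fw\B$, where $\A\neq\CC$ and $\B$ acts transitively on $n$ points. Nothing is assumed on $\GG$, and the isomorphism need not respect any fundamental corepresentation. Then $\GG$ contains families of $n$ isomorphic blocks such that $\A$ is the free product of the quantum automorphism groups of the blocks, one for each family, and $\B$ is the quantum automorphism group of the contracted graph.

The same analysis turns (\ref{bichon}) into an equivalence (Theorem \ref{converse}). For $n\geq4$ and $\GG$ without fixed vertices,
$$\A_{aut}(\GG)\cong\A\fw\A_t(n)\iff \GG\cong\HH^{\amalg n}\ \text{ with $\HH$ connected and }\A_{aut}(\HH)\cong\A .$$
This fails for $n=2,3$.

Finally we obtain a unique factorization theorem for $\A^+(\GG)$, for every finite graph (Theorem \ref{factor}). Up to monoidal equivalence, $\A^+(\GG)$ is built by successive free wreath products from quantum permutation groups and quantum automorphism groups of prime coloured graphs. These factors cannot be decomposed further, and they are unique up to order and monoidal equivalence. Primality refers to a version of Gallai's modules \cite{Ga} relative to the quantum orbits. For vertex-transitive graphs it is the usual notion.

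The main tool is a description of all the actions of a free wreath product on finite sets. It uses the relation between free wreath products and free products of categories, due to Tarrago and Wahl \cite{TW}, and a finiteness argument of the kind used by Arano--De Commer \cite{AD} and Freslon--Martos \cite{FM} to study torsion. The closest earlier results are in \cite{FM}, where the finite-dimensional ergodic actions of $\A\fw\A_t(n)$ are classified up to Morita equivalence, and in \cite{FTW}, where the classical actions of the quantum permutation and hyperoctahedral groups are found.

\medskip

The paper is arranged as follows. Section 2 attaches a free wreath product to a block system. Section 3 produces block systems from modules. Section 4 describes the actions of a free wreath product. The three theorems above are stated and proved in Section 5.

\medskip

We work with CQG algebras, which amounts to working with full Woronowicz algebras. The category of finite-dimensional unitary comodules of $\A$ is denoted $\Rep(\A)$. Monoidal equivalences are unitary, and $\A\sim\B$ means that $\Rep(\A)$ and $\Rep(\B)$ are monoidally equivalent. For these notions and for Tannaka--Krein duality we refer to \cite{NT}. We put $[n]=\{1,\dots,n\}$.

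\section{The free wreath product of a block system}

A matrix is \emph{magic} if each row and each column consists of pairwise orthogonal projections with sum $1$. An \emph{action} of a CQG algebra on a finite set $V$ is a magic corepresentation $(u_{ij})_{i,j\in V}$. The relation $u_{ij}\neq0$ is an equivalence relation. Its classes are the \emph{orbits}, and the invariant elements of the comodule algebra $C(V)$ are the functions constant on orbits \cite{LMR}.

Let $\A,\B$ be CQG algebras and let $x$ be a transitive action of $\B$ on $[n]$. Let $\nu_1,\dots,\nu_n$ be the canonical maps $\A\to\A^{*n}$. The free wreath product $\W=\A\fw\B$, of \emph{degree} $n$, is the quotient of $\A^{*n}*\B$ by the relations $\nu_k(a)x_{kl}=x_{kl}\nu_k(a)$. It is a CQG algebra containing $\B$, with
$$\Delta(\nu_k(a))=\sum_l\nu_k(a_{(1)})x_{kl}\otimes\nu_l(a_{(2)}).$$
The proof in \cite[Theorem 2.3]{Bi2} does not require that $x$ generate $\B$, and we do not assume it (see also \cite{FT2}). Degree one gives the free product. We have surjective Hopf $*$-algebra maps
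$$\pi:\W\to\B,\quad \pi|_\B={\rm id},\ \pi\nu_k=\varepsilon\ ;\qquad
\rho:\W\to\A,\quad\rho|_\B=\varepsilon,\ \rho\nu_1={\rm id},\ \rho\nu_k=\varepsilon\ (k\neq1).$$
Let $N=C([n])$, with minimal projections $e_k$. For $y\in\Rep(\A)$, let $\tilde y$ be the $\W$-comodule $N\otimes y$ with matrix $\tilde y_{ki,lj}=\nu_k(y_{ij})x_{kl}$. The multiplication of $N$ gives morphisms $\mu:\tilde y\otimes\tilde y'\to\widetilde{y\otimes y'}$.

We need two facts on monoidal equivalence. The first is standard, and results like the second appear in \cite{FP,TW}.

\begin{lemm}\label{link}
Let $\Rep(\A)$ be generated by objects $U_i$ and by morphisms $T_j$ between their tensor products, and let $\Rep(\A')$ be generated by corresponding $U'_i$ and $T'_j$. Then $T_j\mapsto T'_j$ extends to a monoidal equivalence if and only if there are a non-zero $C^*$-algebra $Z$ and unitaries $v_i\in{\rm Hom}_\CC(U'_i,U_i)\otimes Z$ whose tensor products intertwine each $T'_j$ with $T_j$.
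\end{lemm}

\pf The intertwining relation passes to linear combinations, compositions, tensor products and adjoints. So an expression in the $T_j$ vanishes if and only if the same expression in the $T'_j$ does. The converse is the existence of the linking algebra \cite{BDV}. $\square$

\begin{lemm}\label{glue}
Let $F_1:\Rep(\A)\to\Rep(\A')$ and $F_2:\Rep(\B)\to\Rep(\B')$ be monoidal equivalences such that the algebra $F_2(N)$ is isomorphic to $\CC^n$. Form $\A'\fw\B'$ using the resulting action of $\B'$ on $[n]$. Then $F_2$ extends to a monoidal equivalence $\Rep(\A\fw\B)\to\Rep(\A'\fw\B')$ which sends $\tilde y$ to $\widetilde{F_1(y)}$, naturally in $y$ and compatibly with $\mu$.
\end{lemm}

\pf The category $\Rep(\W)$ is generated by $\Rep(\B)$, the objects $\tilde y$, the morphisms coming from $\Rep(\A)$ and the maps $\mu$. Indeed in the CQG algebra attached to these data by Tannaka--Krein duality, the formula $\nu_k(y_{ij})=\sum_l\tilde y_{ki,lj}$ defines algebra maps satisfying the relations of $\W$. Let $v^y$ and $v^U$ be unitaries implementing $F_1$ and $F_2$. The matrix $v^N$ is magic, so the unitaries $1\otimes v^U$ and $(v^y_{ij}\otimes v^N_{kl})$ intertwine all the generators. Apply Lemma \ref{link}. $\square$

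\bigskip

It is convenient to treat both definitions of the quantum automorphism group together. A \emph{graph} $\GG=(V,c)$ will be a finite set with a colour $c(i,j)$ for each $(i,j)\in V^2$. We call $c(i,i)$ the colour of $i$. We assume that $c(i,j)$ determines $c(j,i)$, the colours of $i$ and $j$, and whether $i=j$. Some colours may be \emph{marked}, $c(i,j)$ and $c(j,i)$ being marked simultaneously. We write $M_s$ for the $0$--$1$ matrix of the colour $s$, and $\GG[P]$ for the graph induced on $P\subset V$.

A \emph{quantum isomorphism} from $\GG$ to $\GG'$ is a magic matrix $(v_{ij})_{i\in V,j\in V'}$ over a non-zero $C^*$-algebra such that
$$v_{ij}v_{i'j'}=0\ \text{ if }c(i,i')\neq c'(j,j')\quad;\qquad v_{ij}v_{i'j'}=v_{i'j'}v_{ij}\ \text{ if $c(i,i')$ is marked.}$$
Let $\Q(\GG)$ be the universal $*$-algebra generated by a magic matrix $u$ satisfying these relations with $\GG'=\GG$. It is a CQG algebra. Its category is generated by the multiplication and unit of $C(V)$, the matrices $M_s$, and the flip restricted to marked pairs. By Lemma \ref{link}, quantum isomorphic graphs have $\Q(\GG)\sim\Q(\GG')$, a fact which goes back to \cite{Big}.

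An ordinary directed graph, possibly with loops, is coloured by recording the subgraph induced on each ordered pair. With no marks, $\Q(\GG)$ is Banica's $\A^+(\GG)$. If the adjacent pairs are marked, it is Bichon's $\A_{aut}(\GG)$.

\medskip

A set $P\subset V$ is \emph{uniform} if $c(i,w)=c(j,w)$ whenever $i,j\in P$ have the same colour and $w\notin P$. Let $V=V_1\amalg\dots\amalg V_m$ be a partition into uniform sets, called blocks, and let $p$ be the $0$--$1$ matrix of the corresponding equivalence relation. The \emph{quotient graph} $\KK$ has vertex set $[m]$. The colour of $(k,l)$ consists of the quantum isomorphism classes of $\GG[V_k]$ and $\GG[V_l]$ and, if $k\neq l$, of the set of colours occurring in $V_k\times V_l$. It is marked if this set contains a marked colour.

\begin{lemm}\label{hat}
Let $\GG,\GG'$ have partitions into uniform sets, and let $v$ be a quantum isomorphism with $pv=vp'$. Then
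$$\hat v_{kl}=\sum_{j'\in V'_l}v_{ij'}=\sum_{i'\in V_k}v_{i'j}\qquad(i\in V_k,\ j\in V'_l)$$
does not depend on $i,j$, and $\hat v$ is a quantum isomorphism between the quotient graphs. If $\hat v_{kl}\neq0$, then $(v_{ij})_{i\in V_k,j\in V'_l}$ is a quantum isomorphism from $\GG[V_k]$ to $\GG'[V'_l]$ over the corner with unit $\hat v_{kl}$.
\end{lemm}

\pf The two sums are $(vp')_{ij}$ and $(pv)_{ij}$. The first is independent of $j$ and the second of $i$. It follows that $\hat v$ is magic, and the last assertion is clear. Suppose that $\hat v_{kl}\hat v_{k'l'}\neq0$. For each $(i,i')\in V_k\times V_{k'}$ there is $(j,j')\in V'_l\times V'_{l'}$ with $v_{ij}v_{i'j'}\neq0$, and conversely. So $(k,k')$ and $(l,l')$ have the same colour. The commutation relations hold because row $k$ of $\hat v$ lies in the span of row $i$ of $v$, for any $i\in V_k$. $\square$

\begin{defi}\label{block}
A partition of $\GG$ into uniform sets is a block system if:

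\noindent
1) the matrix $p$ commutes with $u$;

\noindent
2) whenever a marked pair joins distinct blocks $V_k,V_l$ and $|V_k|>1$, we have $|V_l|=1$ and row $l$ of $\hat u$ lies in the span of row $k$.
\end{defi}

The second condition is empty for unmarked graphs. The connected components of an ordinary graph form a block system, for either definition. The proof of the next result follows that of (\ref{bichon}), and the algebra which appears is a free inhomogeneous wreath product in the sense of \cite{Inh}.

\begin{prop}\label{direct}
Let $V_1,\dots,V_m$ be a block system in which quantum isomorphic blocks are isomorphic. Identify such blocks with one another, and write $ki$ for the vertex $i$ of $V_k$. Let $y^k$ and $x$ be the magic matrices of $\Q(\GG[V_k])$ and $\Q(\KK)$. Then $u_{ki,lj}\mapsto y^k_{ij}x_{kl}$ (read as $0$ for non-isomorphic blocks) defines an isomorphism
$$\Q(\GG)\cong\big(\Q(\GG[V_1])*\dots*\Q(\GG[V_m])*\Q(\KK)\big)\big/\big(y^k_{ij}x_{kl}-x_{kl}y^k_{ij}\big).$$
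\end{prop}

\pf The matrix $(y^k_{ij}x_{kl})$ is magic. Suppose that $y^k_{ij}x_{kl}\,x_{k'l'}y^{k'}_{i'j'}\neq0$. If $k=k'$, then $l=l'$ and $y^k_{ij}y^k_{i'j'}\neq0$. If $k\neq k'$, then $l\neq l'$, the same colours occur in $V_k\times V_{k'}$ and in $V_l\times V_{l'}$, and by uniformity such a colour is determined by the colours of its two ends. In both cases $c(ki,k'i')=c(lj,l'j')$.

The commutation relations are clear for marked pairs inside a block or between two singletons. For the others, note that $(\delta_{ij}x_{kl})$ satisfies all the relations of $\Q(\GG)$. This gives a map $\Q(\GG)\to\Q(\KK)$ sending $\hat u$ to $x$, so condition 2) holds for $x$. The remaining relations follow, since row $k$ of $x$ commutes with $y^k$.

Conversely, for fixed $k$ the projections $\hat u_{kl}$ are orthogonal with sum $1$. By Lemma \ref{hat}, the matrix $(\sum_lu_{ki,lj})_{i,j}$ satisfies the relations of $y^k$ and its entries commute with the $\hat u_{kl}$, while $\hat u$ satisfies the relations of $x$. This defines the inverse map. $\square$

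\bigskip

We say that $\GG$ is \emph{normalized} if its vertex colour classes are the orbits of $\Q(\GG)$. Refining the colours by the orbits normalizes a graph without changing $\Q(\GG)$. The \emph{fixed} vertices, those with $u_{ii}=1$, may then be deleted, again without changing $\Q(\GG)$.

\begin{defi}
Let $\GG$ be normalized. A module is a non-empty uniform set which meets no orbit in exactly one vertex. A wreath system of degree $n$ is a family of $n$ disjoint modules, all meeting the same orbits, which together with the remaining singletons form a block system.
\end{defi}

\begin{lemm}\label{transport}
Let $\GG,\GG'$ be unmarked and let $v$ be a quantum isomorphism between them. If $\GG$ is normalized, so is $\GG'$. The relation $pv=vp'$ is a bijection between their block systems, and it preserves wreath systems and their degrees.
\end{lemm}

\pf The equivalence of Lemma \ref{link} preserves the number of orbits, and the two graphs have the same number of vertices of each colour. On matrices commuting with $u$, the equivalence is given by $Tv=vT'$. It preserves the matrices $M_s$, products, adjoints and the entrywise product $\circ$. Being an equivalence relation can be expressed by these operations. So can uniformity: with $M_s^o=M_s-M_s\circ p$, it reads $p\circ(M^o_sM^{o*}_{s'})=0$ for distinct colours $s,s'$ having the same colours at their ends. The assertion on wreath systems follows from Lemma \ref{hat}. $\square$

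\begin{coro}\label{wreath}
Consider a wreath system of degree $n$ in $\GG$, with quotient $\KK$, and let $\HH$ be the graph induced on one of its modules. Then $\HH$ and $\KK$ are normalized and the $n$ modules are quantum isomorphic.

\noindent
1) If the $n$ modules are isomorphic, then $\Q(\GG)\cong\Q(\HH)\fw\Q(\KK)$, with degree $n$.

\noindent
2) If $\GG$ is unmarked, then $\Q(\GG)\sim\Q(\HH)\fw\Q(\KK)$, with degree $n$. Moreover any wreath system of $\GG$ disjoint from the given one is a wreath system of $\KK$.
\end{coro}

\pf The first assertions follow from Lemma \ref{hat}, and 1) from Proposition \ref{direct}. For 2), let $\GG'$ be obtained by replacing each of the modules by $\HH$, keeping the same quotient. Choose a quantum isomorphism from each module to $\HH$. Their direct sum over the tensor product of the coefficient algebras, extended by the identity, is a quantum isomorphism from $\GG$ to $\GG'$. By Lemma \ref{transport}, part 1) applies to $\GG'$. A disjoint wreath system is carried to itself, and it remains invariant under the quotient $\Q(\KK)$ of $\Q(\GG')$. $\square$

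\section{Modules}

In this section graphs are unmarked and normalized. The definition of a module involves no invariance under $\Q(\GG)$. We show that a minimal module nevertheless gives rise to a wreath system.

\begin{defi}
A graph is prime if $V$ is its only module. It is degenerate if $V=[r]\times T$ with $r\geq2$, the vertex colour classes are the sets $[r]\times\{\sigma\}$, the colour of $(k\sigma,l\tau)$ depends only on $\sigma,\tau$ and $\delta_{kl}$, and $T$ is connected by the pairs $(\sigma,\tau)$ for which it does depend on $\delta_{kl}$.
\end{defi}

In a degenerate graph the sets $\{k\}\times T$ form a block system, because its matrix is a sum of products of colour matrices. Hence $\Q(\GG)\cong\A_t(r)$ by Proposition \ref{direct}. When there is only one orbit, the modules are the usual ones with at least two vertices, and degenerate means that there is only one off-diagonal colour.

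\begin{theo}\label{atoms}
Let $P$ be a minimal module of $\GG$. Then $P$ is contained in a module $P^+$ belonging to a wreath system, such that $\GG[P^+]$ is prime or degenerate.
\end{theo}

\pf The letters $O,O'$ denote orbits. The matrices commuting with $u$ are stable under both the ordinary and the entrywise product \cite{LMR}. They have constant row sums and constant column sums on each $O\times O'$. For $Z\subset V$, let $U_Z$ be the space of functions supported in $Z$ with sum zero on each orbit. For a matrix $T$ commuting with $u$, we therefore have
$$TU_Z\subset U_Z\iff T_{wi}=T_{wj}\ \text{ for all $w\notin Z$ and all $i,j\in Z$ in the same orbit.}$$
This has two consequences. First, if we remove from a uniform set the vertices which are alone in their orbit, $U_Z$ is unchanged, so what remains is a module or is empty.

Second, let $\mathcal X$ be the $*$-algebra generated by the $M_s$ under both products. The left condition is stable under one product and the right condition under the other, so both hold for all $T\in\mathcal X$ when $Z$ is uniform. Now $\mathcal X$ has a basis of $0$--$1$ matrices with disjoint supports. We use this basis as a new colouring, which changes neither $\Q(\GG)$ nor the modules.

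Call a colour \emph{inner} if it occurs in $P\times P$, and \emph{outer} otherwise. Let $J_{OO'}$ be the sum of the inner $M_s$ supported in $O\times O'$. Say that $O,O'$ are \emph{linked} if at least two colours occur in $(P\cap O)\times(P\cap O')$. The orbits meeting $P$ are connected by links, since a connected component would cut out a smaller module. The same is true for the original colouring.

\smallskip
\noindent
\emph{Step 1: cells.} Let $I$ be the ideal of matrices in $\mathcal X$ vanishing on $U_P$. It is stable under adjoints, so it consists of the elements of $\mathcal X$ which are constant on each $(P\cap O)\times(P\cap O')$. Thus $I$ is spanned by the outer $M_s$ and the $J_{OO'}$. Let $e$ be the central projection with $I=e\mathcal X$. Then $1-e$ is orthogonal to $I$ for the trace form, hence is supported on inner colours.

Let $O$ meet $P$. The restriction of $e$ to $O\times O$ is then supported on inner colours and belongs to $I$. It is not zero, as $I$ contains the all-ones matrix of $O$. So a non-zero multiple of $J_{OO}$ is a projection. Therefore $J_{OO}$ is an equivalence relation on $O$, and $e$ averages over its classes. We call these classes \emph{cells}. The cells in $O$ have equal size, and one of them contains $P\cap O$. Since $M_se=M_s$ for $s$ outer,
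\begin{equation}\label{outer}
c(w,i)=c(w,j)\quad\text{if $i,j$ lie in the same cell and $c(w,i)$ is outer.}
\end{equation}
Since $J_{OO'}=eJ_{OO'}e$, the support of $J_{OO'}$ is a union of products of cells.

\smallskip
\noindent
\emph{Step 2: the wreath system.} Let $O,O'$ be linked. Let $d$ be the number of cells of $O'$ joined by $J_{OO'}$ to a given cell $K\subset O$, and let $m$ be their size. Fix an inner colour $s$ in $O\times O'$. The matrix $eM_s=M_se$ belongs to $I$ and is supported on inner colours, so it equals $\lambda J_{OO'}$, with $0<\lambda<1$. Thus in each product of joined cells, all rows and columns of $M_s$ have density $\lambda$.

Let $\delta(i,j)$ be the number of places where rows $i$ and $j$ of $M_s$ differ. Its mean over $K\times K$ is $2\lambda(1-\lambda)dm$. On the other hand $\delta(i,j)$ depends only on $c(i,j)$, which is inner for $i,j\in K$. For $i,j\in P$ the two rows differ only inside $P\cap O'$, hence inside one cell. So $\delta(i,j)\leq2\min(\lambda,1-\lambda)m$ on $K\times K$, with strict inequality on the diagonal. This gives $d\max(\lambda,1-\lambda)<1$, and $d=1$.

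By symmetry, $J_{OO'}$ matches the cells of $O$ bijectively with those of $O'$. Now consider a product of such matchings along a path from $O$ to $O''$. Its support is a union of colours, matches the cells bijectively and contains $(P\cap O)\times(P\cap O'')$. So it contains the support of $J_{OO''}$. The two are equal, since the latter is a union of products of cells and meets every row of $O$.

It follows that the inner colours form an equivalence relation on the union of the orbits meeting $P$, and that each class consists of one cell from each of these orbits. By (\ref{outer}) the classes are modules, so they form a wreath system. Let $P^+$ be the class containing $P$. If $P^+=P$, then $\GG[P^+]$ is prime by minimality.

\smallskip
\noindent
\emph{Step 3: the case $R=P^+\setminus P\neq\emptyset$.} Let $w,w'\in R\cap O'$, and suppose that $c(i,w)\neq c(i,w')$ for some $i\in P\cap O$. By uniformity all $i\in P\cap O$ give these same two colours. The number of vertices of $O$ which distinguish $w$ from $w'$ depends only on the inner colour $c(w,w')$, so it is at most $|P\cap O|$. Hence no other vertex of $O$ distinguishes them, and this contradicts the constancy of column sums. So only one colour occurs in $(P\cap O)\times(R\cap O')$.

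Every inner colour of $O\times O'$ occurs in column $w$. So if $R$ meets $O'$, it meets every orbit linked to $O'$. Thus $R$ meets all the orbits meeting $P$.

Let $s$ and $s'$ be the colours on $(P\cap O)\times(R\cap O')$ and $(R\cap O)\times(P\cap O')$. Let $\theta,\theta'$ be the proportions of $P$ in $P^+\cap O$ and $P^+\cap O'$. If a colour occurs $L$ times in $(P^+\cap O)\times(P^+\cap O')$, then the number of its pairs from $P$ to $R$, minus the number from $R$ to $P$, is $L(\theta-\theta')$. If $s\neq s'$, we get both $\theta>\theta'$ and $\theta<\theta'$. So $s=s'$, and we call this the \emph{background} colour of $O\times O'$.

Let $\approx$ be the equivalence relation generated by the inner colours which are not background colours. It is a union of colours, and $P$ is a union of its classes. Each class in $P^+$ is uniform and, by following links, meets every orbit which meets $P$. The background colour of $O\times O$ joins $P$ to $R$, so it never joins equivalent vertices. Since it is inner, $P$ contains at least two classes. By minimality of $P$, these classes have exactly one vertex in each orbit they meet. By constancy of row sums, so do all the classes. Hence $P^+=[r]\times T$, where the classes are the sets $\{k\}\times T$. Between two given orbits, the equivalent pairs form a matching and so have one colour, and the other pairs of $P^+$ have the background colour. Together with the connectedness of links, this shows that $\GG[P^+]$ is degenerate, for the original colouring as well. $\square$

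\section{Actions of a free wreath product}

Let $\W=\A\fw\B$ be any free wreath product, of degree $n$. An \emph{ergodic algebra} is a finite-dimensional $C^*$-algebra which is a $\W$-comodule $*$-algebra with only scalar invariants. Examples are $\CC$ and $N$.

We use the following standard facts, see e.g. \cite{NY}. For ergodic algebras $R,S$, the finite-dimensional equivariant Hilbert $R$-$S$-bimodules form a semisimple category. We write $UU'$ for the relative tensor product and $\bar U$ for the conjugate. Frobenius reciprocity holds, and $U\bar U$ is the algebra of all right $S$-linear endomorphisms of $U$. An ergodic algebra acts faithfully on any non-zero bimodule. All these notions are preserved by monoidal equivalences.

Consider bimodules with $R,S\in\{\CC,N\}$, the two symbols being kept distinct when $n=1$. The \emph{units} are ${}_\CC\CC_\CC$ and ${}_NN_N$. Each $\tilde y$ is an $N$-$N$-bimodule with equal left and right actions, and $\tilde y\tilde y'=\widetilde{y\otimes y'}$. We define two types of \emph{letters}, up to isomorphism:

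\smallskip
\noindent
$\bullet$ type A: the bimodules $\tilde y$, with $y$ simple and non-trivial;

\noindent
$\bullet$ type B: the simple bimodules with coefficients in $\B$, other than the units.

\smallskip
\noindent
A \emph{word} is a composable product of letters of alternating types. The units are the empty words. The next lemma is a form of \cite[Theorem B]{TW}, see also \cite{Va}. As we need it without the hypotheses made there, we give a proof. It uses the amalgamated free product structure of $\W$ observed by Fima and Troupel \cite{FT1}.

\begin{lemm}\label{words}
The words are simple and pairwise non-isomorphic, and every simple bimodule is isomorphic to a word.
\end{lemm}

\pf Write $h$ for the Haar states. Let $N_k\subset\B$ be the span of row $k$ of $x$. It has the $N_k$-bimodule complement $\B_k^o=\{b\ |\ h(x_{kl}bx_{kl})=0\ \forall l\}$. The algebra $\W$ is the free product, amalgamated over $\B$, of the algebras $\B*_{N_k}(N_k\otimes\A)$. Applying the normal form for amalgamated free products twice, we get $\W=\B\oplus\W^o$, where $\W^o$ is spanned by the elements
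$$b_0\nu_{k_1}(a_1)b_1\cdots\nu_{k_r}(a_r)b_r,\qquad r\geq1,\quad h(a_i)=0,\quad b_i\in\B^o_{k_i}\text{ if }k_i=k_{i+1}.$$

Let $\beta$ be an $N$-$N$-letter of type B. If $\zeta\in\beta$ is invariant, then $\sum_ke_k\zeta e_k$ is invariant and central. It defines a morphism $N\to\beta$, so it is zero. Hence any $\xi\in e_k\beta e_k$ is orthogonal to the invariant vectors, and $h$ vanishes on all the coefficients $\beta_{\xi,\eta}$. Since $x_{kl}\beta_{\xi,\eta}x_{kl}=\beta_{\xi,e_l\eta e_l}$, these coefficients lie in $\B_k^o$.

A product over $N$ is the subcomodule $\bigoplus_kUe_k\otimes e_kU'$ of $U\otimes U'$. It follows that a word containing a letter of type A has all its coefficients in $\W^o$, and so has no invariant vector. Thus no non-empty word contains a unit.

Now let $g,g'$ be words between the same algebras. If one is empty, or if their first letters have different types, then $\bar gg'$ is a word. If their first letters $\alpha,\alpha'$ have the same type, then $\bar\alpha\alpha'$ is a sum of letters of that type, plus one unit when $\alpha=\alpha'$. By induction $\dim{\rm Hom}(g,g')=\delta_{gg'}$.

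Similarly a product of words is a sum of words. The objects of $\Rep(\B)$ are sums of words, and so are the comodules $\tilde y={}_\CC N_N\,\tilde y\,{}_NN_\CC$. These generate $\Rep(\W)$. Finally an $R$-$S$-bimodule $U$ is a summand of $R\otimes U\otimes S$. $\square$

\begin{prop}\label{peel}
Let $C$ be an ergodic algebra which is not in $\Rep(\B)$. Then $C\cong tE\bar t$ as a comodule algebra, where $t$ is a word from $\CC$ to $N$, and $E=N\oplus E^o$ is a comodule algebra containing $N$ such that $E^o$ is a non-zero sum of letters, all of the type opposite to the last letter of $t$.
\end{prop}

\pf A \emph{walk} is a sequence $m_0,\alpha_1,m_1,\dots,\alpha_\ell,m_\ell$ with $\ell\geq1$, where the $m_i$ are simple $\CC$-$C$ or $N$-$C$-bimodules, $\alpha_1\cdots\alpha_\ell$ is a word and $m_{i-1}\subset\alpha_im_i$. A non-empty word labels a closed walk at $m$ if and only if it occurs in $m\bar m$. By Lemma \ref{words}, the closed walks at $m$ have bounded length.

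Hence a closed walk begins and ends with letters of the same type, since otherwise it could be repeated indefinitely. This type is the same for all closed walks at $m$, since otherwise we could concatenate two of them.

Suppose that there is a closed walk at $m$ of length $\ell\geq3$. Then $m_{\ell-1}\subset\alpha_\ell\alpha_1m_1$. We cannot have $m_{\ell-1}\subset\beta m_1$ for a letter $\beta$ of the type of $\alpha_1$, because $\alpha_2\cdots\alpha_{\ell-1}\beta$ would label a closed walk at $m_1$ with ends of different types. So $\alpha_\ell=\bar\alpha_1$, $m_{\ell-1}\cong m_1$, and $m_1$ occurs exactly once in $\bar\alpha_1\alpha_1m_1$. By Frobenius reciprocity $\alpha_1m_1$ is simple, and hence $m\cong\alpha_1m_1$. Moreover there are closed walks at $m_1$, and they have the type opposite to $\alpha_1$. Each of them extends to a closed walk at $m$ which is longer by two.

We start from the simple $\CC$-$C$-bimodule $C$ and repeat this reduction. It ends with $C\cong tm$, where closed walks at $m$ exist, have length one, and have the type opposite to the last letter of $t$. The word $t$ is not empty since $C\notin\Rep(\B)$, and it ends at $N$ since letters of both types meet there. Put $E=m\bar m$. Taking right $C$-linear endomorphisms gives $C\cong tE\bar t$. $\square$

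\bigskip

Call a word $t$ from $\CC$ to $N$ \emph{thin} if $\dim te_k=1$ for all $k$. Since $N$ acts faithfully, this holds as soon as $\dim t\bar t\leq n$, and in particular if $t\bar t$ is commutative. The formula $\dim UU'=\sum_k\dim Ue_k\dim e_kU'$ shows that all the letters of a thin word have dimension $n$. So if $\alpha_1$ is the first letter, $t\bar t=\alpha_1\bar\alpha_1$ belongs to $\Rep(\B)$. Also $tE\bar t\cong E$ as algebras, forgetting the coactions.

Let $(t_{kl})$ be the unitary matrix of a thin word in a basis of unit vectors of the $te_k$. Equivariance gives $t_{kl}=t_{kl}x_{kl}$, and hence
\begin{equation}\label{thin}
t_{kl}^*t_{kl}=x_{kl}\quad;\qquad t_{kl}t_{kl}^*=x^t_{kl}\in\B,
\end{equation}
where $x^t$ denotes the transitive action on $[n]$ defined by $t\bar t$.

\begin{theo}\label{actions}
Let $u$ be a transitive action of $\W$ on a finite set $O$, with entries not all in $\B$. There are a thin word $t$ and a partition $O=O_1\amalg\dots\amalg O_n$, with $|O_k|\geq2$, such that
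\begin{equation}\label{form}
u_{ij}=t_{kl}z_{ij}t_{kl}^*\quad;\qquad z_{ij}=t_{kl}^*u_{ij}t_{kl}\qquad(i\in O_k,\ j\in O_l),
\end{equation}
where $z$ is a transitive action on $O$ with $\sum_{j\in O_l}z_{ij}=x_{kl}$, of one of the following types.

\noindent
A) The last letter of $t$ has type B, $O_k=\{k\}\times Y$, and $z_{ki,lj}=\nu_k(y_{ij})x_{kl}$ for an action $y$ of $\A$ on $Y$.

\noindent
B) The last letter of $t$ has type A, and $z$ has its entries in $\B$.
\end{theo}

\pf Write $C(O)=tE\bar t$. The subalgebra $t\bar t$ is commutative, so $t$ is thin and $E\cong C(O)$ as an algebra. Let $z$ be the action defined by $E$, and let the $O_k$ correspond to the $e_k$. Then (\ref{form}) holds. The invariants of the commutative algebra $E$ correspond to bimodule morphisms $N\to E$, so $z$ is transitive. The $O_k$ therefore have equal size, and this size is at least two since $E^o\neq0$.

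If $E^o$ has type B, we are in case B. Otherwise $E$ lies in the range of the tensor functor $y\mapsto\tilde y$, which is fully faithful by Lemma \ref{words}. So $E=\tilde y$ for a commutative algebra $y=C(Y)$ in $\Rep(\A)$. $\square$

\bigskip

The simple summands of $C(O)$ which are not in $\Rep(\B)$ are the words $t\alpha\bar t$, with $\alpha\subset E^o$. So $t$ is determined by $O$, and we call it \emph{the word of} $O$. For an action on a finite set $V$, let $V^t$ be the union of the orbits with word $t$, and let $V^t_k$ be the union of their parts $O_k$.

\begin{lemm}\label{local}
Let $T:C(V)\to C(V')$ be a morphism of comodules between two actions of $\W$. If $i,j\in V^t_k$ lie in the same orbit, then $T(\delta_i-\delta_j)$ is supported in $(V')^t_k$.
\end{lemm}

\pf Summing over orbits, write $C(V^t)=tE\bar t$, and let $E^o$ be the sum of the letters in $E$. Do the same for $V'$. The function $\delta_i-\delta_j$ is orthogonal to the copies of $t\bar t$, so it lies in $tE^o\bar t$. By Lemma \ref{words}, $T$ maps $tE^o\bar t$ into $tE'^o\bar t$, and has the form $1\otimes S\otimes1$ there. Multiplication by the characteristic function of $V^t_k$ acts only on the factor $t$. So this restriction of $T$ intertwines it with the corresponding multiplication on $V'$. $\square$

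\section{Application to the decomposition of quantum automorphism groups}

We can now state our main result.

\begin{theo}\label{main}
Let $\GG$ be a normalized graph, and let $\A\fw\B$ be a free wreath product of degree $n$ with $\A\neq\CC$.

\noindent
1) Suppose that $\Q(\GG)\cong\A\fw\B$. Then $\GG$ has $r\geq1$ pairwise disjoint wreath systems, the $s$-th consisting of $n$ copies of a graph $\HH_s$, such that
$$\A\cong\Q(\HH_1)*\dots*\Q(\HH_r)\quad;\qquad\B\cong\Q(\KK),$$
where $\KK$ is the quotient of $\GG$ obtained by contracting all these modules.

\noindent
2) Suppose that $\GG$ is unmarked and $\Q(\GG)\sim\A\fw\B$. Then the same holds with $\sim$ in place of $\cong$, the modules of the $s$-th system being quantum isomorphic to $\HH_s$.
\end{theo}

Together with Corollary \ref{wreath}, this says that $\Q(\GG)$ is a free wreath product of degree $n$ with non-trivial first factor if and only if $\GG$ has a wreath system of $n$ isomorphic modules.

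For the converse of (\ref{bichon}), let $\GG$ be an ordinary directed graph. Let $\GG^o$ be obtained by deleting the vertices fixed by $\A_{aut}(\GG)$ and colouring each remaining vertex by its sets of deleted in-neighbours and out-neighbours. Then $\A_{aut}(\GG^o)=\A_{aut}(\GG)$.

\begin{theo}\label{converse}
Let $\GG$ be a finite directed graph, let $\A$ be a CQG algebra and let $n\geq4$. Then $\A_{aut}(\GG)\cong\A\fw\A_t(n)$ if and only if $\GG^o\cong\HH^{\amalg n}$ for a connected vertex-coloured graph $\HH$ with $\A_{aut}(\HH)\cong\A$.
\end{theo}

\begin{rem}
The bound on $n$ is optimal. Attach two leaves to each vertex of the complete graph on $n\in\{2,3\}$ vertices. The resulting graph is connected and has no fixed vertex. The pairs of leaves form a wreath system whose quotient has quantum automorphism group $C(S_n)=\A_t(n)$. So $\A_{aut}(\GG)\cong\A_t(2)\fw\A_t(n)$.
\end{rem}

Call a CQG algebra \emph{indecomposable} if it is not $\CC$ and is not monoidally equivalent to any $\A\fw\B$ with $\A\neq\CC$ and $\B\neq\CC$. Free products are included here. A \emph{factorization} of $\Q$ is a chain
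$$\Q\sim\A_1\fw\B_1,\qquad\B_1\sim\A_2\fw\B_2,\qquad\dots,\qquad\B_{m-1}\sim\A_m\fw\B_m,$$
with $\B_m=\CC$ and all the $\A_s$ indecomposable. Its \emph{factors} are the pairs $(\A_s,n_s)$, where $n_s$ is the degree of the $s$-th product. The algebras in the chain are not assumed to come from graphs.

\begin{theo}\label{factor}
Let $\GG$ be an unmarked graph, so that $\Q(\GG)=\A^+(\GG)$.

\noindent
1) Suppose that $\GG$ is normalized and has no fixed vertex. Then $\A^+(\GG)$ is indecomposable if and only if $\GG$ is prime or degenerate.

\noindent
2) $\A^+(\GG)$ has a factorization in which each $\A_s$ is either some $\A_t(r)$ or $\A^+(\HH)$ for a prime graph $\HH$.

\noindent
3) Any two factorizations of $\A^+(\GG)$ have the same factors, up to order and to monoidal equivalence of the $\A_s$.
\end{theo}

Before giving the proofs, we record the case of one orbit, where the conditions are purely combinatorial.

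\begin{coro}
Let $\GG$ be an ordinary vertex-transitive graph without loops, with at least two vertices. Then $\A^+(\GG)$ is indecomposable if and only if $\GG$ is complete, edgeless, or prime in the usual sense. If $\A^+(\GG)\cong\A\fw\B$ with $\A\neq\CC$, then $\GG$ is a lexicographic product $\KK[\HH]$ with $\A\cong\A^+(\HH)$ and $\B\cong\A^+(\KK)$. $\square$
\end{coro}

The next lemma reduces monoidal equivalences to isomorphisms.

\begin{lemm}\label{reduce}
Let $\GG$ be unmarked, with $\Q(\GG)\sim\A\fw\B$ and $\A\neq\CC$. Then $\GG$ is quantum isomorphic to a graph $\GG'$ with $\Q(\GG')\cong\A'\fw\B'$, where $\A'\sim\A$, $\B'\sim\B$ and the degree is unchanged.
\end{lemm}

\pf Let $F:\Rep(\W)\to\Rep(\Q(\GG))$ be an equivalence. For each orbit $O$, let $C_O$ be the ergodic algebra with $F(C_O)=C(O)$. The $C_O$ generate $\Rep(\W)$, so some of them are not in $\Rep(\B)$. Write each of these as $tE\bar t$, by Proposition \ref{peel}.

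Since $\Q(\GG)$ is of Kac type, $\dim F(U)$ is the quantum dimension of $U$. So $\dim F(U)\geq\dim U$, and $\dim F(N)=n$. The algebra $F(t\bar t)$ is commutative and is the commutant of $F(N)$ on $F(t)$. Hence it is isomorphic to the centre of $F(N)$, and
$$n\leq\dim t\bar t\leq\dim F(t\bar t)\leq\dim F(N)=n.$$
Thus $F(N)\cong\CC^n$, and both $t$ and $F(t)$ are thin. In particular $F(E)$ is commutative.

We claim that the left and right actions of $\CC^n$ agree on $F(\tilde y)$, for every $y\in\Rep(\A)$. Consider the surjection $\W\to\A$ which is the counit on $\B$ and the identity on every copy of $\A$. It turns $C_O$ into a trivial comodule, unless $C_O=t\tilde y\bar t$ with $E=\tilde y$. In that case it gives a multiple of $g\otimes y\otimes\bar g$, where $g$ is the product of the one-dimensional comodules underlying the letters of type A in $t$. So these objects generate $\Rep(\A)$, and it is enough to prove the claim for them. The two actions agree on the commutative algebra $F(\tilde y)=F(E)$. This property survives conjugation by the invertible bimodule $F(\tilde g)$, which is supported on the graph of a permutation of $[n]$. The claim follows.

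Therefore $F_1(y)=e_1F(\tilde y)$ is a unitary fibre functor on $\Rep(\A)$, and it defines some $\A'\sim\A$. The restriction of $F$ to $\Rep(\B)$ defines some $\B'\sim\B$. Let $F':\Rep(\W)\to\Rep(\A'\fw\B')$ be the equivalence of Lemma \ref{glue}.

Each $F'(C_O)$ is commutative. This is clear if $C_O\in\Rep(\B)$. Otherwise $F'(t\bar t)=F(t\bar t)$, so $F'(t)$ is thin and $F'(C_O)\cong F'(E)$ as algebras. The latter is $F(E)$ or $\CC^n\otimes e_1F(E)$, according to the type of $E^o$.

So $F'F^{-1}$ sends $C(V)$ to some $C(V')$. It preserves entrywise products, hence sends the $M_s$ to the colour matrices of a graph $\GG'$. These matrices and the algebra $C(V')$ generate $\Rep(\A'\fw\B')$. By Tannaka--Krein duality $\Q(\GG')\cong\A'\fw\B'$, and Lemma \ref{link} provides the quantum isomorphism. $\square$

\subsection*{Proof of Theorem \ref{main}}

Part 2) follows from part 1) and Lemmas \ref{reduce}, \ref{transport} and \ref{hat}. For part 1), identify $\Q(\GG)$ with $\W$ and apply Theorem \ref{actions} to the orbits. Let $\Sigma$ be the set of words of the orbits of type A. For $t\in\Sigma$ we have $V^t=[n]\times Y^t$, with an action $y^t$ of $\A$ on $Y^t$.

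\smallskip
\noindent
\emph{The wreath systems.} Let $t\in\Sigma$. Lemma \ref{local}, applied to the colour matrices, shows that the $V^t_k$ are modules. By (\ref{thin}) and (\ref{form}), the map $\iota:e_k\mapsto1_{V^t_k}$ intertwines $x^t$ with $u$. So $\iota\iota^*$ commutes with $u$, which gives condition 1) of Definition \ref{block}.

For condition 2), let $(i,w)$ be a marked pair with $i\in V^t_k$ and $w\notin V_k^t$. The products $u_{ii'}u_{ww'}$ define an action on the set of marked pairs. Let $\Omega$ be the orbit of $(i,w)$, and let $O,O'$ be the orbits of $i,w$. The two projections give injective morphisms $C(O)\to C(\Omega)$ and $C(O')\to C(\Omega)$. By Lemma \ref{local}, $\Omega$ has word $t$ and $(i,w)\in\Omega_k$. If $C(O')$ were not in $\Rep(\B)$, the same lemma would force $w\in V^t_k$. So $C(O')\in\Rep(\B)$. In particular $w$ lies in none of our modules, and the image of $C(O')$ lies in $t\bar t$. The second projection thus takes a constant value $f(l)$ on each $\Omega_l$, and
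$$u_{ww'}=\sum_{f(l)=w'}x^t_{kl}.$$
This is condition 2).

So each family $(V^t_k)_k$ is a wreath system, and together they define a block system. On $V^t$ we have $\pi(u_{ki,lj})=\delta_{ij}x^t_{kl}$, with $x^t_{kl}\neq0$. Hence $c(ki,kj)=c(li,lj)$: the $V^t_k$ are copies of one graph $\HH_t$. Modules with different words have different vertex colours, so Proposition \ref{direct} applies.

\smallskip
\noindent
\emph{The algebra $\A$.} Let $P=\bigcup_{t\in\Sigma}V^t_1$, and let $\varphi$ be the quotient map of $\W$ by the relations $u_{ii}=1$, $i\notin P$. By Proposition \ref{direct}, its range is the free product of the $\Q(\HH_t)$. We show that $\ker\varphi=\ker\rho$.

We use the following consequence of (\ref{thin}): a $*$-homomorphism which sends $x$ or $x^t$ to the identity matrix sends $(t_{kl})$ to a diagonal unitary matrix. By (\ref{form}), $\rho(u)$ is therefore the identity outside $P$, and on $V^t_1$ it has entries $g_ty^t_{ij}g_t^*$, where $g_t=\rho(t_{11})$ is unitary. So $\ker\varphi\subset\ker\rho$, and these entries generate $\A$. In particular $\Sigma\neq\emptyset$, and
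\begin{equation}\label{normal}
\text{an algebra map on $\A$ sending every $y^t$ to the identity matrix is the counit.}
\end{equation}

Conversely, $\varphi\pi(x^t)=\varphi(x^t)$ is the identity for the word $t$ of any orbit. We check that $\varphi\pi(u)$ is the identity. On an orbit with coefficients in $\B$, it equals $\varphi(u)$. On an orbit of type A, $\pi(u)$ has entries $\delta_{ij}x^t_{kl}$. On an orbit of type B, $\varphi(u)$ is the identity; by (\ref{form}) so is $\varphi(z)=\varphi\pi(z)$, and then so is $\varphi\pi(u)$. Since $\pi(u)$ generates $\B$, the restriction of $\varphi$ to $\B$ is the counit. For $k\neq1$, (\ref{form}) now shows that $\varphi\nu_k(y^t)$ is the identity, so $\varphi\nu_k=\varepsilon$ by (\ref{normal}). Thus $\ker\rho\subset\ker\varphi$, and $\A$ is the free product of the $\Q(\HH_t)$.

\smallskip
\noindent
\emph{The algebra $\B$.} Consider the ideal generated by the $u_{ki,lj}$ with $i\neq j$ in $Y^t$, $t\in\Sigma$. By Proposition \ref{direct} the quotient is $\Q(\KK)$. By (\ref{form}), the same ideal is generated by the elements $\nu_k(y^t_{ij})x_{kl}$ with $i\neq j$, hence by the $\nu_k(y^t_{ij})$ with $i\neq j$. By (\ref{normal}) it is $\ker\pi$. So $\B\cong\Q(\KK)$. $\square$

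\subsection*{Proof of Theorem \ref{converse}}

Sufficiency is (\ref{bichon}), or Proposition \ref{direct} when there are vertex colours. For necessity we use two known facts about $\B=\A_t(n)$, $n\geq4$.

\smallskip
\noindent
$\bullet$ Its non-trivial simple comodules have dimension $n-1$ or at least $n^2-3n+1>n$ \cite{Ba1}.

\noindent
$\bullet$ Its only transitive actions on finite sets are the action on one point and the standard action $x$ \cite{FTW}.

\smallskip
Identify $\A_{aut}(\GG)$ with $\A\fw\B$. By the second fact there is no orbit of type B in Theorem \ref{actions}. By the first, a letter of type B and dimension $n$ has an invariant vector. By Frobenius reciprocity it occurs in the simple bimodule ${}_\CC N_N$ if it goes from $\CC$ to $N$, and in $N\otimes N$ if it goes from $N$ to $N$. The second case is impossible. Indeed $N\otimes N$ has a two-dimensional space of invariants, so it is the sum of the unit and of a simple bimodule of dimension $n^2-n$.

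The word of an orbit of type A ends with a letter of type B, so it must be ${}_\CC N_N$. The set of non-fixed vertices is therefore of the form $[n]\times Y$, with
$$u_{ki,lj}=\nu_k(y_{ij})x_{kl}.$$
Applying $\rho$, we see that $y$ generates $\A$. Applying $\pi$, we see that the layers $\{k\}\times Y$ of $\GG^o$ are copies of one graph $\HH$.

An edge between two layers would make two distinct rows of $x$ commute, which is false for $n\geq4$. So $\GG^o=\HH^{\amalg n}$. If $\HH$ were disconnected, exchanging a single component between two layers would be an automorphism which does not permute the layers. This contradicts the form of $u$.

Finally, consider the quotient of $\A_{aut}(\GG)$ in which all the vertices outside the first layer are fixed. It is $\A_{aut}(\HH)$ by Proposition \ref{direct}, and it is $\A$ by the formula for $u$. $\square$

\subsection*{Proof of Theorem \ref{factor}}

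We may assume that $\GG$ is normalized.

\smallskip
1) A prime or degenerate graph has no wreath system other than $\{V\}$. This is obvious for a prime graph. In a degenerate graph $S_r$ acts primitively on each orbit. So a module in a wreath system has the form $[r]\times T_0$, and $T_0=T$ by connectedness. In both cases Theorem \ref{main} shows that $\Q(\GG)\sim\A\fw\B$ with $\A\neq\CC$ forces $\B=\CC$.

If $\GG$ is neither prime nor degenerate, Theorem \ref{atoms} gives a wreath system other than $\{V\}$. Its graphs $\HH$ and $\KK$ are normalized, and each has two vertices of the same colour. So both factors in Corollary \ref{wreath} are non-trivial.

\smallskip
2) If $\Q(\GG)\neq\CC$, the non-fixed vertices form a module, so there is a minimal module. Apply Theorem \ref{atoms} and Corollary \ref{wreath}, and continue with the quotient graph, which has fewer vertices.

\smallskip
3) Call a wreath system \emph{atomic} if its modules induce prime or degenerate graphs. We first show that two atomic systems, with matrices $p,p'$, are equal or disjoint.

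Let $P,P'$ be modules of the two systems, and let $i\in P\cap P'$, with orbit $O$. The magic matrix of $\Q(\GG[P])$, extended by the identity, is a quantum automorphism $v$ of $\GG$. It is transitive on $P\cap O$ and commutes with $p'$. Suppose that $O$ contains some $j\in P\setminus P'$ and some $w\in P'\setminus P$. Then $v_{ij}v_{ww}\neq0$, whereas $p'_{iw}=1$ and $p'_{jw}=0$. This is impossible. So one of $P\cap O$ and $P'\cap O$ contains the other, and it follows that $P\cap P'$ is a module.

As $v$ commutes with $p\circ p'$, this matrix defines a block system of $\GG[P]$. By Lemma \ref{hat}, the blocks meeting $O$ form a wreath system of $\GG[P]$, which contains $P\cap P'$. By the proof of 1), $P\cap P'=P$, and by symmetry $P=P'$. The two systems then cover the same orbits, and the argument applies to each of their modules. So they are equal.

We now argue by induction on the number of vertices, the case $\Q(\GG)=\CC$ being trivial. Take two factorizations, beginning with $\A_1\fw\B_1$ and $\A'_1\fw\B'_1$, of degrees $n_1$ and $n'_1$. Since $\A_1$ is indecomposable, Theorem \ref{main} gives a single wreath system, of degree $n_1$, with $\A_1\sim\Q(\HH)$ and $\B_1\sim\Q(\KK)$. It is atomic by 1). In the same way we get a second atomic system, with $\A'_1\sim\Q(\HH')$ and $\B'_1\sim\Q(\KK')$.

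If the two systems are equal, the induction hypothesis for $\KK$ concludes. Otherwise they are disjoint. Contracting both of them, in either order, gives the same graph $\mathcal L$, up to the names of the colours. By Corollary \ref{wreath},
$$\Q(\KK)\sim\Q(\HH')\fw\Q(\mathcal L)\quad;\qquad\Q(\KK')\sim\Q(\HH)\fw\Q(\mathcal L),$$
with degrees $n'_1$ and $n_1$. By the induction hypothesis for $\KK$ and $\KK'$, each of our two lists of factors consists of $(\A_1,n_1)$, $(\A'_1,n'_1)$ and the factors of $\Q(\mathcal L)$. $\square$

\end{document}
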